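\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Reconstruction from Space--Time Samples without a Band Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the heat equation on the line, and for its fractional versions of order $\alpha>1$, we characterize the uniformly discrete sets, and more generally the translation bounded measures, whose space--time samples stably determine the final state of every $L^2$ solution. We give a geometric formula for the minimal time of observation, and two-sided estimates of the stability constant for bandlimited signals.
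\end{abstract}

\section{Introduction}

In the {\it dynamical sampling problem} a signal evolves in time, and one tries to make up for a shortage of sensors by reading each of them repeatedly. The model case is diffusion, see \cite{lv}, \cite{g}, \cite{uz}. In these papers the signal is bandlimited. Here we remove this assumption and ask which sets of sensors determine an arbitrary temperature field, and how long one has to measure.

Write $\hat f(\xi)=\int_\R e^{-i\xi x}f(x)\,dx$, and let $m(D)$ be the operator which multiplies $\hat f$ by $m$. The Paley--Wiener space $PW_\sigma$ consists of the functions $f\in L^2(\R)$ with spectrum in $[-\sigma,\sigma]$. Fix $\alpha>1$ and set
$$
S_t:=e^{-t|D|^\alpha},\quad t\geq0.
$$
For $\alpha=2$ this is the heat flow, i.e. convolution with a Gaussian kernel.

The sensors are described by a positive Borel measure $\mu$ on $\R$. We always assume that
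\begin{equation}\label{tb}
\sup_{x\in\R}\mu([x,x+1])<\infty.
\end{equation}
The main example is the counting measure of a uniformly discrete (u.d.) set $\La$, that is, of a set in which the distances between different points are bounded from below. Denote by $\|\cdot\|_\mu$ the norm in $L^2(\mu)$, and put
$$
O_T(f):=\Big(\int_0^T\|S_tf\|_\mu^2\,dt\Big)^{1/2}.
$$
Sobolev's inequality on unit intervals and (\ref{tb}) give
\begin{equation}\label{sob}
\|g\|_\mu^2\leq C(\|g\|_2^2+\|g\|_2\|g'\|_2).
\end{equation}
Hence $\|S_tf\|^2_\mu\leq C(1+t^{-1/\alpha})\|f\|_2^2$ and $O_T(f)\leq C\|f\|_2$. Since high frequencies dissipate, the reverse inequality is false on $L^2(\R)$. What one may hope to recover stably is the final state:
\begin{equation}\label{obs}
\|S_Tf\|_2\leq K\,O_T(f),\quad \forall f\in L^2(\R).
\end{equation}
In control theory (\ref{obs}) is called the {\it observability inequality}. By duality \cite{dr}, it means that every $L^2$ state of the equation $\partial_ty+|D|^\alpha y=v\mu$ can be driven to zero at time $T$ by a control $v\in L^2(dt\otimes\mu)$. For bandlimited signals the relevant quantity is the lower frame bound
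$$
A_T(\sigma):=\inf\{O_T(f)^2: f\in PW_\sigma,\ \|f\|_2=1\}.
$$

Let us recall what is known. Lu and Vetterli \cite{lv} observed that arithmetic progressions do not allow sub-Nyquist sampling of the heat flow, while some periodic nonuniform sets do. Aldroubi et al.\ \cite{g} bounded the gaps of $\La$ in terms of the frame bounds. Ulanovskii and Zlotnikov \cite{uz} proved, for a class of kernels containing the Gaussian, that stable recovery holds in every $PW_\sigma$ exactly when

\medskip
(UZ) no weak limit of translates of $\La$ is empty or lies in an arithmetic progression.
\medskip

\noindent Their proof uses compactness and gives no estimate of $A_T(\sigma)$.

If $\mu$ is the Lebesgue measure on a set, then (\ref{obs}) holds if and only if $\mu$ is {\it thick}: there are $L\geq1$ and $\gamma>0$ with
\begin{equation}\label{thick}
\mu([x,x+L])\geq\gamma,\quad x\in\R.
\end{equation}
See \cite{ev} and \cite{wwzz} for $\alpha=2$, and \cite{ab} for the fractional case. For sets of measure zero there are sufficient conditions in terms of Hausdorff contents, see \cite{bm}, \cite{glmo}, \cite{hww}. They do not apply to countable sets. Lattices are treated in \cite{wzz}, for nonnegative solutions. On a bounded interval, Dolecki \cite{d} discovered that observation at one point requires a minimal time, which depends on the Diophantine properties of the point. His method relies on the discreteness of the spectrum.

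To state our result we need one definition. Given $\sigma\geq1$, we call a bounded interval $I$ {\it $\sigma$-resonant} if there is a real function $\theta\in C^2(I)$ such that
\begin{equation}\label{res}
1\leq\theta'\leq\sigma,\qquad \int_I|\theta''|^2\,dx+\int_I\sin^2\theta\,d\mu\leq\frac1{|I|}.
\end{equation}
In other words, the sensors in $I$ lie close to the zeros of a sine wave whose frequency varies slowly. Set
$$
\ell(\sigma):=\sup\{|I|: I\mbox{ is $\sigma$-resonant}\}.
$$
This function is nondecreasing and may be infinite. It is bounded away from zero, since by (\ref{tb}) all short intervals are resonant. For a u.d. set, condition (UZ) says precisely that $\ell(\sigma)<\infty$ for every $\sigma$, see Section 4.2.

Our main result is that the growth of $\ell$ settles the problem on $L^2(\R)$.

\begin{theorem}\label{t1}
Let $\alpha>1$, let $\mu$ satisfy {\rm(\ref{tb})}, and set
$$
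T_0:=\limsup_{\sigma\to\infty}\frac{\log\ell(\sigma)}{\sigma^\alpha}\in[0,\infty].
$$

{\rm(i)} If $T>T_0$, then {\rm(\ref{obs})} holds with some constant $K$.

{\rm(ii)} If $0<T<T_0$, then there is no such constant.
\end{theorem}

The same function controls the frame bounds. Throughout the paper
$$
\beta:=1\ \mbox{ if }1<\alpha\leq2,\qquad \beta:=3\alpha/4\ \mbox{ if }\alpha>2.
$$

\begin{theorem}\label{t2}
Let $\alpha>1$, $T>0$, and let $\mu$ satisfy {\rm(\ref{tb})}. There is a constant $C$ such that
$$
\frac{e^{-C\sigma^\beta}}{\ell(\sigma+1)^2}\leq A_T(\sigma)\leq\frac{C\sigma^2}{\ell(\sigma-2)^2},\quad\sigma\geq4.
$$
\end{theorem}

\begin{corollary}\label{c1}
{\rm(i)} Suppose that the gaps between consecutive points of $\La$ take two values $a$ and $b$, and that the runs of equal gaps have bounded length. Then
$$
T_0=\Big(\frac a\pi\Big)^\alpha\limsup_{p\to\infty}\frac1{p^\alpha}\log\frac1{\dist(pb/a,\Z)}.
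$$

{\rm(ii)} If $\mu$ is thick and $\sup_x\mu([x,x+r])=o\big((\log\frac1r)^{-1/\alpha}\big)$ as $r\to0$, then $T_0=0$.
\end{corollary}

In (i) the order of the gaps plays no role, and $\La$ need not be periodic. If $b/a=\sqrt2$ then $T_0=0$, however large $a$ is. So the heat equation on $\R$ is observable, and null controllable, in arbitrarily short time from discrete sets of arbitrarily small density. On the other hand, by prescribing the continued fraction of an irrational $b/a$ one gets sets satisfying (UZ) with any given $T_0\in[0,\infty]$. Part (ii) contains the theorem on thick sets on the line. It is close to the results on logarithmic gauges in \cite{hww}, see also \cite{crit}, and we include it only as an illustration.

The next statement concerns any dimension and any $\alpha>0$. The definitions of $S_t$, $O_T$ and $A_T$ are the same, with spectra in the ball $|\xi|\leq\sigma$.

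\begin{proposition}\label{p1}
For every u.d. set $\La\subset\R^d$, $\alpha>0$ and $T>0$ we have $A_T(\sigma)\leq Ce^{-c\sigma^d}$, $\sigma\geq1$, with some $C,c>0$. In particular, if $\alpha<d$ then {\rm(\ref{obs})} fails for every $T$.
\end{proposition}

Thus for $1<\alpha\leq2$ the factor $e^{-C\sigma}$ in Theorem \ref{t2} has the right order. Also, no u.d. set satisfies (\ref{obs}) for $\alpha<1$, or for the heat equation in $\R^3$. We do not treat the borderline cases $T=T_0$ and $\alpha=d$.

The starting point of the proof is taken from \cite{uz}: a signal which is invisible at a sensor is odd about it, and two such symmetries make it periodic. We measure the lack of odd symmetry by a seminorm $N$. The key fact is that smooth even multipliers are bounded with respect to $N$. This lets us run the Lebeau--Robbiano argument \cite{lr}, in the form due to Miller \cite{m}, with $N$ in place of the $L^2$ norm, although the spectral inequality on which that argument usually rests is false for discrete sets. It then remains to compare $N$ with the $L^2$ norm, and this is where $\ell$ appears.

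\section{Space--Time Sampling and Odd Symmetry}

In this section $\mu$ is thick. The letters $C,c$ stand for positive constants which may depend on $\alpha$, $\mu$ and the time of observation. We fix a smooth even function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With $L$ from (\ref{thick}), set
$$
R:=14L,\qquad \eta:=\frac1{16L},\qquad I_j:=[2jL,2(j+1)L),\quad j\in\Z.
$$
For $f\in L^2(\R)$ put
$$
e_x(s):=f(x+s)+f(x-s),\qquad N(f)^2:=\int_\R\int_{-R}^R|e_x(s)|^2\,ds\,d\mu(x).
$$
Then $N$ is a seminorm, and $N(f)\leq C\|f\|_2$ by (\ref{tb}). If $\hat f\in L^1$, then
\begin{equation}\label{cos}
N(f)^2=4\int_{-R}^R\|\cos(sD)f\|_\mu^2\,ds.
\end{equation}

We show that this seminorm can be observed in any time, with no arithmetic assumption on $\mu$.

\begin{theorem}\label{t3}
Let $\mu$ be thick. For every $\tau>0$ there is a constant $C$ such that
$$
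N(S_\tau f)\leq C\,O_\tau(f),\quad\forall f\in L^2(\R).
$$
\end{theorem}

\subsection{Periods and multipliers}

The first lemma says that a function with small $N(f)$ has approximate local periods, and that each of them persists at large distances.

\begin{lemma}\label{l1}
For every $f\in L^2(\R)$ there are $h_j\in[2L,6L]$ and nondecreasing functions $E_j(r)\geq0$ of $r\geq0$ such that the differences $\Delta_jf:=f(\cdot+h_j)-f$ satisfy
\begin{equation}\label{per}
\|\Delta_jf\|_{L^2(y,y+1)}\leq E_j(r)\ \mbox{ if }|y-2jL|\leq r,
\end{equation}
and
\begin{equation}\label{sum}
\Big(\sum_jE_j(r)^2\Big)^{1/2}\leq C(1+r)N(f).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
1. Let $x_j$ minimize $\|e_x\|_{L^2(-R,R)}$ over $x\in[2jL,(2j+1)L]$, and let $\rho_j$ be the minimum. By (\ref{thick}), $\sum\rho_j^2\leq N(f)^2/\gamma$. Set $h_j:=2(x_{j+1}-x_j)$ and $\varepsilon_j:=\rho_j+\rho_{j+1}$. The identity
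$$
\Delta_jf(z)=e_{x_{j+1}}(z+x_{j+1}-2x_j)-e_{x_j}(z-x_j)
$$
gives
\begin{equation}\label{loc}
\|\Delta_jf\|_{L^2(2jL-10L,\,2jL+10L)}\leq\varepsilon_j.
\end{equation}

2. Fix $j$ and write $\omega(y):=\|\Delta_jf\|_{L^2(y,y+1)}$. Since
$$
\Delta_i\Delta_jf(z)=\Delta_if(z+h_j)-\Delta_if(z),
$$
inequality (\ref{loc}) with index $i$ shows that
$$
|\omega(y\pm h_i)-\omega(y)|\leq2\varepsilon_i,\quad y\in I_i.
$$
Let $y\in I_i$. If $|i-j|\leq3$, then $\omega(y)\leq\varepsilon_j$ by (\ref{loc}). Otherwise move $y$ by $h_i$ towards $I_j$. This decreases $|i-j|$ by $1$, $2$ or $3$. Repeating the move, we reach the first case, and no index is used twice. Hence (\ref{per}) holds with
$$
E_j(r):=2\sum_{|i-j|\leq r+1}\varepsilon_i,
$$
and (\ref{sum}) follows from the triangle inequality in $l^2$. $\Box$

\medskip
For an even continuous function $m$ set
$$
\|m\|_*:=\|m\|_{L^\infty(0,\eta)}+\|m\|_{H^3(\eta,\infty)},
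$$
where $H^3$ is the Sobolev space. No smoothness is required at the origin.

\begin{lemma}\label{l2}
For every $f\in L^2(\R)$ and every such $m$ with $\|m\|_*<\infty$ we have
\begin{equation}\label{mult}
\|m(D)f\|_\mu+N(m(D)f)\leq C\|m\|_*N(f).
\end{equation}
Moreover,
\begin{equation}\label{low}
\|\chi(D/2\eta)f\|_2\leq CN(f).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
1. Let $r\geq0$ be an integer and $x\in I_j$. We have
$$
e_x(s+h_j)-e_x(s)=\Delta_jf(x+s)-\Delta_jf(x-s-h_j).
$$
At most $r$ shifts by $-h_j$ bring the interval $(r,r+1)$ into $(0,R)$. So by (\ref{per}),
$$
\|e_x\|_{L^2(r,r+1)}\leq\|e_x\|_{L^2(0,R)}+2rE_j(r+2L).
$$
Since $\mu(I_j)\leq C$, it follows from (\ref{sum}) that
$$
\Big(\int_\R\|e_x\|^2_{L^2(r,r+1)}\,d\mu(x)\Big)^{1/2}\leq C(1+r)^2N(f).
$$

2. Suppose that $m\in H^3(\R)$ is even, and let $\hat\kappa=m$. Then $m(D)f(x)=\int_0^\infty\kappa(s)e_x(s)\,ds$ for every $x$. Step 1 and the Cauchy--Schwarz inequality give
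\begin{equation}\label{h3}
\|m(D)f\|_\mu\leq CN(f)\sum_{r\geq0}(1+r)^2\|\kappa\|_{L^2(r,r+1)}\leq C\|m\|_{H^3(\R)}N(f).
\end{equation}

3. For $g\in H^1(\R)$ and $x\in I_j$ we have $\int_{I_j}|g|^2\leq4L|g(x)|^2+8L^2\int_{I_j}|g'|^2$. Averaging over $x$ with respect to $\mu$ and summing over $j$, we get
$$
\|g\|_2^2\leq4L\gamma^{-1}\|g\|_\mu^2+8L^2\|g'\|_2^2.
$$
Take $g:=\chi(D/2\eta)f\in PW_{4\eta}$. By the choice of $\eta$ the last term is at most $\|g\|_2^2/2$. Together with (\ref{h3}), this proves (\ref{low}).

4. Split a general $m$ as $m_0+m_1$, where $m_0(\xi):=m(\xi)\chi(\xi/\eta)$. To $m_1$ we apply (\ref{h3}). Further, $m_0(D)f=m_0(D)g$, so that $\|m_0(D)f\|_\mu\leq C\|m\|_*\|g\|_2$ by (\ref{sob}). This bounds the first term in (\ref{mult}). The bound for the second one follows from (\ref{cos}), because $\|\cos(s\,\cdot)m\|_*\leq C\|m\|_*$ for $|s|\leq R$. $\Box$

\medskip
For $\xi\geq\eta$ the derivatives of $e^{-t\xi^\alpha}$ of order at most three are bounded by $Ce^{-t\xi^\alpha/2}$. Therefore $\|e^{-t|\xi|^\alpha}\|_*^2\leq C(1+t^{-1/\alpha})$, and Lemma \ref{l2} yields
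\begin{equation}\label{semi}
O_T(f)\leq CN(f),\qquad N(S_tf)\leq C(1+t^{-1})N(f).
\end{equation}

\subsection{Finitely many time samples}

\begin{lemma}\label{l3}
There are $C,\sigma_*\geq1$ such that for every $\sigma\geq\sigma_*$ one can find an integer $n\leq C\sigma^\beta$ with
$$
N(f)\leq e^{C\sigma^\beta}\sum_{j=0}^n\|S_{j\sigma^{-\alpha}}f\|_\mu,\quad\forall f\in PW_\sigma.
$$
\end{lemma}

\noindent{\bf Proof.}
1. Fix a small $\epsilon>0$. For large $\sigma$ and every $|s|\leq R$ we shall construct a sum $m_s(\xi)=\sum_{j=0}^nc_j(s)e^{-j|\xi/\sigma|^\alpha}$ such that
\begin{equation}\label{appr}
n\leq C\sigma^\beta,\quad\sum_j|c_j(s)|\leq e^{C\sigma^\beta},\quad\|(\cos s\xi-m_s(\xi))\chi(\xi/\sigma)\|_*\leq\epsilon.
\end{equation}
This suffices. Indeed, for $f\in PW_\sigma$ Lemma \ref{l2} then gives
$$
\|\cos(sD)f\|_\mu\leq\|m_s(D)f\|_\mu+C'\epsilon N(f),
$$
with $C'$ independent of $\epsilon$. We insert this in (\ref{cos}) and absorb the last term.

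2. Introduce the variable $\phi\in(-\pi/2,\pi/2)$ by $\cos\phi=e^{-|\xi/\sigma|^\alpha}$. Then
$$
|\xi|=\sigma|\phi|^{2/\alpha}b(\phi),
$$
where $b$ is a fixed smooth, even and positive function. We shall choose an even function $G$, supported by $[-4\sigma,4\sigma]$, such that
$$
|G|\leq1,\quad G(\xi)=\cos s\xi\mbox{ on }[\eta,2\sigma],\quad|G(\xi)-\cos s\xi|\leq\epsilon/2\mbox{ on }[0,\eta].
$$
The function $F(\phi):=G(\xi)$ is supported by a fixed compact part of $(-\pi/2,\pi/2)$. We extend it by zero to $[-\pi,\pi]$ and denote by $F_\nu$ its Fourier coefficients. We claim that $G$ can be chosen so that, for $n=\lceil C\sigma^\beta\rceil$ and every $M$,
\begin{equation}\label{dec}
|F_\nu|\leq C_M\nu^{-M},\quad\nu>n,
\end{equation}
uniformly in $s$ and $\sigma$.

If $\alpha=2$, take $G(\xi):=\chi(\xi/2\sigma)\cos s\xi$. Then $F=\chi(\phi b/2)\cos(s\sigma\phi b)$. For $\nu\geq C\sigma$ the phases $\phi\pm s\sigma\nu^{-1}\phi b(\phi)$ have first derivative at least $1/2$ and uniformly bounded derivatives of each order. Repeated integration by parts gives (\ref{dec}).

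Let $\alpha\ne2$, so that $\beta>\alpha/2$. Put $\delta_0:=\min(\eta/2,\epsilon/4R)$, and choose $\delta\in(\delta_0/2,\delta_0]$ such that $\sigma/\delta$ is a power of $2$. With $\psi(\xi):=\chi(\xi)-\chi(2\xi)$, set
$$
G(\xi):=\chi(\xi/\delta)+\sum_{\rho=2\delta,4\delta,\dots,2\sigma}\psi(\xi/\rho)\cos s\xi.
$$
This function has the required properties. In the term with index $\rho$ substitute $\phi=\phi_\rho v$, where $\phi_\rho:=(\rho/\sigma)^{\alpha/2}$. On the support of this term $|v|$ stays in a fixed compact part of $(0,\infty)$, and $|\xi|/\rho=|v|^{2/\alpha}b(\phi_\rho v)$ has uniformly bounded derivatives in $v$ of each order. Integrating by parts as before, we see that the contribution of this term to $F_\nu$ is at most $C_M(\nu\phi_\rho)^{-M}$, provided $\nu\phi_\rho\geq C\rho$. The term $\chi(\xi/\delta)$ is constant near $v=0$ and obeys the same bound with $\rho=\delta$.

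For $\delta\leq\rho\leq2\sigma$ we have $\rho/\phi_\rho\leq C\sigma^{\max(1,\alpha/2)}$, so the proviso holds for $\nu>n$. For such $\nu$ also $\nu\phi_\rho\geq c\nu\sigma^{-\alpha/2}\geq c\nu^{1-\alpha/(2\beta)}$. There are $O(\log\nu)$ terms and $M$ is arbitrary, so (\ref{dec}) follows.

3. Let $m_s$ be the $n$-th partial sum of the Fourier series of $F$. It is a polynomial of degree at most $n$ in $\cos\phi=e^{-|\xi/\sigma|^\alpha}$. The absolute values of the coefficients of the $\nu$-th Chebyshev polynomial add up to at most $3^\nu$. Hence $\sum|c_j(s)|\leq2(n+1)3^n$. By (\ref{dec}), the $C^3$ norm of $F-m_s$ in the variable $\phi$ is $O(\sigma^{-M})$ for every $M$. On $[\eta,2\sigma]$ the first three derivatives of $\phi$ with respect to $\xi$ are bounded by a fixed power of $\sigma$. This gives (\ref{appr}) for large $\sigma$. $\Box$

\subsection{Proof of Theorem \ref{t3}}

1. Let $\sigma\geq\sigma_*$ and $\delta:=Q\sigma^{\beta-\alpha}$, where $Q$ is at least the constant $C$ of Lemma \ref{l3}. Then $t_j:=j\sigma^{-\alpha}\leq\delta$ for $j\leq n$. Assume that $\delta\leq1$, $a\geq0$ and $a+3\delta\leq\tau$. Write $g:=S_af$ and $\Pi:=\chi(2D/\sigma)$. In this step the constants do not depend on $Q$, $\sigma$ and $a$.

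For $t\geq\delta$ we have
$$
\|(1-\chi(2\xi/\sigma))e^{-t|\xi|^\alpha}\|_*\leq C\Big(\int_{\sigma/2}^\infty e^{-\delta\xi^\alpha}d\xi\Big)^{1/2}\leq C\delta^{-1}e^{-cQ\sigma^\beta}.
$$
By Lemma \ref{l2},
$$
\|(1-\Pi)S_tg\|_\mu+N((1-\Pi)S_tg)\leq C\delta^{-1}e^{-cQ\sigma^\beta}N(g),\quad t\geq\delta.
$$
Apply Lemma \ref{l3} to $\Pi S_tg\in PW_\sigma$, and use the last inequality to remove $\Pi$ on both sides. Since $\delta^{-1}\leq\sigma^\alpha$, we get
$$
N(S_tg)\leq e^{C\sigma^\beta}\Big(\sum_{j=0}^n\|S_{t+t_j}g\|_\mu+e^{-cQ\sigma^\beta}N(g)\Big),\quad\delta\leq t\leq2\delta.
$$
For these $t$, (\ref{semi}) gives $N(S_{3\delta}g)\leq C\delta^{-1}N(S_tg)$. Averaging over $t$, we find a constant $B$ such that
\begin{equation}\label{step}
N(S_{a+3\delta}f)\leq e^{B\sigma^\beta}\big(O_\tau(f)+e^{-cQ\sigma^\beta}N(S_af)\big).
\end{equation}

2. Now fix $Q$ so that also $cQ\geq2^{\beta+1}B$, and set
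$$
\sigma_i:=2^i\sigma_0,\qquad a_i:=3Q\sum_{l\geq i}\sigma_l^{\beta-\alpha},\qquad b_i:=e^{-2B\sigma_i^\beta}N(S_{a_i}f).
$$
Since $\beta<\alpha$, we can take $\sigma_0\geq\sigma_*$ so large that $a_0<\min(\tau,1)$. Inequality (\ref{step}) with $\sigma=\sigma_i$ and $a=a_{i+1}$ implies
$$
b_i\leq e^{-B\sigma_i^\beta}O_\tau(f)+b_{i+1}.
$$
We have $b_i\to0$, because $N(S_af)\leq C\|f\|_2$. Summation over $i$ gives $N(S_{a_0}f)\leq CO_\tau(f)$. Finally, $N(S_\tau f)\leq CN(S_{a_0}f)$ by (\ref{semi}). $\Box$

\section{Space--Time Sampling of Bandlimited Functions}

\subsection{Proof of Proposition \ref{p1}}

We use a dimension count in the spirit of Landau's density theorem. Fix a Schwartz function with spectrum in a small cube inside $\{1/2\leq|\xi|\leq1\}$ whose translates along some lattice $b\Z^d$ are orthonormal. For this it suffices that the squared modulus of its Fourier transform has a suitable constant periodization. After a dilation we get a function $\psi$ with spectrum in $\{\sigma/2\leq|\xi|\leq\sigma\}$ whose translates $\psi(\cdot-z)$, $z\in(b/\sigma)\Z^d$, are orthonormal.

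Let $X$ be large and $n:=\lfloor c_1\sigma^d\rfloor$. The translates with $|z|\leq X$ span a space of dimension at least $c(\sigma X)^d$. The conditions
$$
|D|^{\alpha j}f(\lambda)=0,\quad 0\leq j<n,\ \lambda\in\La,\ |\lambda|\leq2X,
$$
number at most $CnX^d$. If $c_1$ is small, they are satisfied by some $f_X$ in this space with $\|f_X\|_2=1$. Each $|D|^{\alpha j}\psi$ is a Schwartz function, and so for $j<n$
$$
\sum_{\lambda\in\La}\big||D|^{\alpha j}f_X(\lambda)\big|^2\leq\sum_{|\lambda|>2X}\sum_{|z|\leq X}\big||D|^{\alpha j}\psi(\lambda-z)\big|^2\to0,\quad X\to\infty.
$$

Put $M:=\sigma^\alpha$ and $q:=1-2^{-\alpha}$. Let $p_t(u)$ be the Taylor polynomial of $e^{-tu}$ of degree $n-1$ at $u=M$. For $(\sigma/2)^\alpha\leq u\leq M$,
$$
|e^{-tu}-p_t(u)|\leq e^{-tM}\sum_{j\geq n}\frac{(tMq)^j}{j!}\leq q^n.
$$
The samples of $p_t(|D|^\alpha)f_X$ tend to zero in $l^2(\La)$, uniformly for $t\leq T$. To the remainder we apply Bessel's inequality $\sum_\La|g(\lambda)|^2\leq C\sigma^d\|g\|_2^2$, valid for $g\in PW_\sigma$. Letting $X\to\infty$, we get $A_T(\sigma)\leq C\sigma^dq^{2n}$, as required.

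The last assertion follows, because (\ref{obs}) implies
\begin{equation}\label{nec}
A_T(\sigma)\geq K^{-2}e^{-2T\sigma^\alpha}.\qquad\Box
\end{equation}

\subsection{Connection between odd symmetry and resonant intervals}

For $\sigma\geq1$ set $\chi_\sigma(\xi):=\chi(\max(|\xi|-\sigma+1,0))$. This function equals $1$ for $|\xi|\leq\sigma$ and $0$ for $|\xi|\geq\sigma+1$. By Lemma \ref{l2}, for thick $\mu$ we have
\begin{equation}\label{cut}
N(\chi_\sigma(D)f)\leq C\sqrt\sigma\,N(f).
\end{equation}

\begin{theorem}\label{t4}
Let $\mu$ be thick. There is a constant $C$ with the following properties.

{\rm(i)} If $\sigma\geq4$ and $\ell(\sigma+1)<\infty$, then $\|f\|_2\leq C\sigma\ell(\sigma+1)N(f)$ for every $f\in PW_\sigma$.

{\rm(ii)} If $I$ is $\sigma$-resonant and $|I|\geq C\sigma$, then there is a nonzero $f\in PW_{\sigma+2}$ with $N(f)\leq C\sigma|I|^{-1}\|f\|_2$.
\end{theorem}

\noindent{\bf Proof.}
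(i) 1. We may assume that $f$ is real. Put $\zeta:=\eta/10$. Take a smooth even function $\psi\geq0$ supported by $[-\zeta,\zeta]$ with $\sum_{k\in\zeta\Z}\psi(\xi-k)=1$. By (\ref{low}), the sum of the terms $\psi(D-k)f$ with $|k|\leq\eta$ has $L^2$ norm at most $CN(f)$. The rest of $f$ is the sum of at most $C\sigma$ real functions
$$
f_k:=\psi(D-k)f+\psi(D+k)f,\quad\eta<k\leq\sigma+\zeta,
$$
and $N(f_k)\leq CN(f)$ by Lemma \ref{l2}. So it suffices to prove that
\begin{equation}\label{band}
\|f_k\|_2\leq C\ell(\sigma+1)N(f_k).
\end{equation}
From now on we write $f$ for $f_k$ and assume $f\ne0$. Then $f=\im g$, where
$$
g:=2i\chi((D-k)/\zeta)f.
$$

2. We show that on each $I_j$ the function $g$ is close to a pure exponential. Apply Lemma \ref{l1} to $f$. The function $e^{ih_j\xi}-1$ has at most one zero in $[k-3\zeta,k+3\zeta]$. Let $k_j$ be this zero if it exists, and $k_j:=k$ otherwise. In both cases the functions
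$$
2i\chi\Big(\frac{\xi-k}\zeta\Big)\frac{(i(\xi-k_j))^p}{e^{ih_j\xi}-1},\quad p=1,2,
$$
are smooth and supported by an interval of length $4\zeta$, and their derivatives of each order are bounded uniformly in $j$ and $k$. So their inverse Fourier transforms are bounded by $C(1+|x|)^{-3}$. The convolutions of these two kernels with $\Delta_jf$ are
$$
w_j:=g'-ik_jg\quad\mbox{and}\quad w_j'-ik_jw_j.
$$
Set
$$
d_j:=\sup_{I_j}\big(|w_j|+|w_j'-ik_jw_j|\big)+\Big(\int_{I_j}|f|^2\,d\mu\Big)^{1/2}.
$$
By (\ref{per}), the supremum is at most $C\sum_{r\geq0}(1+r)^{-3}E_j(r+2L)$. Lemma \ref{l2} with $m(\xi)=\chi((|\xi|-k)/\zeta)$ gives $\|f\|_\mu\leq CN(f)$. Using (\ref{sum}), we conclude that
\begin{equation}\label{dj}
\sum_jd_j^2\leq CN(f)^2.
\end{equation}

3. Take any $\epsilon>0$ with $\sum d_j^2<\epsilon^2\|g\|_2^2$. Let $X$ be a positive multiple of $2L$ such that $\epsilon X\leq c_0$, where $c_0$ is a small constant. We claim that $X\leq\ell(\sigma+1)$.

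Divide $\R$ into intervals of length $X$, each a union of consecutive $I_j$. For at least one of them, say $I$,
\begin{equation}\label{good}
\sum_{I_j\subset I}d_j^2<\epsilon^2\int_I|g|^2\leq\epsilon^2XH^2,\qquad H:=\sup_I|g|>0.
\end{equation}
In particular $d_j\leq c_0H$ whenever $I_j\subset I$. Since $|(ge^{-ik_jx})'|=|w_j|$, the oscillation of $|g|$ on $I$ is at most
$$
2L\sum_{I_j\subset I}d_j\leq\sqrt{2L}\,\epsilon XH\leq H/2,
$$
if $c_0$ is small. So on $I$ we have $|g|\geq H/2$ and $g=|g|e^{i\theta}$ with a smooth real $\theta$. On $I_j\subset I$,
$$
\sin\theta=\frac f{|g|},\qquad\theta'=k_j+\im\frac{w_j}g,\qquad\theta''=\im\Big(\frac{w_j'-ik_jw_j}g-\frac{w_j^2}{g^2}\Big).
$$
For small $c_0$ this gives $|\theta'-k|\leq4\zeta$ and $|\theta''|\leq4d_j/H$. Then (\ref{good}) yields
\begin{equation}\label{en}
\int_I|\theta''|^2\,dx+\int_I\sin^2\theta\,d\mu\leq36L\epsilon^2X\leq\frac{36Lc_0^2}X.
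\end{equation}
If $k-4\zeta\geq1$, then $1\leq\theta'\leq\sigma+1$. Otherwise replace $\theta$ by $p\theta$, where $p:=\lceil1/(k-4\zeta)\rceil$. Since $k>10\zeta$, we have $p\leq1/(3\zeta)$ and $1\leq p\theta'\leq14/3<\sigma+1$, while the left side of (\ref{en}) increases at most $p^2$ times. In both cases $I$ is $(\sigma+1)$-resonant if $c_0$ is small. The claim is proved.

It follows that $c_0/\epsilon\leq\ell(\sigma+1)+2L\leq C\ell(\sigma+1)$. By the choice of $\epsilon$,
$$
\|f\|_2\leq\|g\|_2\leq C\ell(\sigma+1)\Big(\sum_jd_j^2\Big)^{1/2},
$$
and (\ref{band}) follows from (\ref{dj}).

\medskip
(ii) Let $\theta$ satisfy (\ref{res}), let $x_0$ be the center of $I$, and let $X:=|I|>8R$. Set
$$
a(x):=\chi(8(x-x_0)/X),\qquad h:=a\sin\theta,
$$
with $h=0$ outside $I$. Let $|s|\leq R$. The sum $h(x+s)+h(x-s)$ vanishes unless $|x-x_0|\leq X/4+R$, and in that case $[x-R,x+R]\subset I$. Using $|\sin u+\sin v|\leq2|\sin\frac{u+v}2|$, we get
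$$
|h(x+s)+h(x-s)|\leq\frac CX+2|\sin\theta(x)|+R\int_{x-R}^{x+R}|\theta''|.
$$
By (\ref{tb}) and (\ref{res}), $N(h)^2\leq C/X$.

Next, $\theta'\geq1$ and $\int_I|\theta''|\leq1$, so that
$$
\Big|\int_I a^2\cos2\theta\,dx\Big|=\Big|\int_I\Big(\frac{a^2}{2\theta'}\Big)'\sin2\theta\,dx\Big|\leq C.
$$
Hence both $\|h\|_2^2$ and $\|a\cos\theta\|_2^2$ equal $X\|\chi\|_2^2/16+O(1)$. If $X\geq C\sigma$ with a large $C$, then
$$
\|h'\|_2\leq\|a'\|_2+\sigma\|a\cos\theta\|_2\leq(\sigma+1/2)\|h\|_2.
$$
By Chebyshev's inequality, at least the fraction $1/(4\sigma)$ of $\int|\hat h|^2$ comes from $|\xi|\leq\sigma+1$. So the function $f:=\chi_{\sigma+1}(D)h\in PW_{\sigma+2}$ satisfies $\|f\|_2^2\geq cX/\sigma$. By (\ref{cut}), $N(f)^2\leq C\sigma/X$. This proves (ii). $\Box$

\subsection{Proof of Theorem \ref{t2}}

1. Suppose that $\mu$ is not thick. Then there are points $y_i$ with $\mu([y_i-i,y_i+i])\leq1/(2i)$. These intervals are resonant with $\theta(x)=x$, so $\ell\equiv\infty$. For a fixed $f\in PW_\sigma$ and every $t$ we have
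$$
\|S_tf(\cdot-y_i)\|_\mu^2\leq\frac{\|S_tf\|_\infty^2}{2i}+C\|S_tf\|^2_{H^1(|x|>i)}\to0.
$$
By dominated convergence $A_T(\sigma)=0$, and the theorem holds. Below $\mu$ is thick.

2. If $\ell(\sigma-2)\leq C\sigma$, the upper bound follows from $A_T(\sigma)\leq C$. Otherwise apply Theorem \ref{t4}(ii) to $(\sigma-2)$-resonant intervals whose lengths tend to $\ell(\sigma-2)$, and use the first inequality in (\ref{semi}).

3. For the lower bound we may assume $\ell(\sigma+1)<\infty$. We use Lemma \ref{l3} with $\sigma':=\max(\sigma,C_T)$ in place of $\sigma$, where $C_T\geq\sigma_*$ is so large that $(n+1)\delta\leq T$ for $\delta:=(\sigma')^{-\alpha}$. Let $f\in PW_\sigma$ and $0\leq t\leq\delta$. By Theorem \ref{t4}(i) and Lemma \ref{l3},
$$
\|f\|_2\leq e\|S_tf\|_2\leq C\sigma\ell(\sigma+1)N(S_tf)\leq e^{C\sigma^\beta}\ell(\sigma+1)\sum_{j=0}^n\|S_{t+j\delta}f\|_\mu.
$$
Averaging over $t$, we obtain $\|f\|_2\leq e^{C\sigma^\beta}\ell(\sigma+1)O_T(f)$. $\Box$

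\section{Space--Time Sampling in $L^2(\R)$}

\subsection{Proof of Theorem \ref{t1}}

(i) Let $T>T_0$. Then $\ell$ is finite everywhere, and so $\mu$ is thick by step 1 of Section 3.3. Choose $\tau>0$ with $T-\tau>T_0$ and put $g:=S_\tau f$. Denote by $P_k$ the orthogonal projection onto $PW_k$. For $k\geq3$, Theorem \ref{t4}(i), inequality (\ref{cut}) and Theorem \ref{t3} give
$$
\|P_kg\|_2\leq\|\chi_k(D)g\|_2\leq Ck^2\ell(k+2)N(g)\leq Ck^2\ell(k+2)O_\tau(f).
$$
Therefore
$$
\|S_Tf\|_2\leq\|P_3g\|_2+\sum_{k\geq4}e^{-(T-\tau)(k-1)^\alpha}\|P_kg\|_2\leq K\,O_T(f).
$$
The series converges because $T-\tau>T_0$.

(ii) Suppose that (\ref{obs}) holds. Comparing (\ref{nec}) with the upper bound in Theorem \ref{t2}, we get $\ell(\sigma-2)\leq C\sigma e^{T\sigma^\alpha}$ for all $\sigma\geq4$. Hence $T_0\leq T$. $\Box$

\subsection{Proof of Corollary \ref{c1}}

\begin{lemma}\label{l4}
Fix $L_1>0$. If $\ell(\sigma)>X\geq L_1$, then there are an open interval $J$ of length $L_1$ and numbers $k\in[1,\sigma]$, $\vartheta\in\R$ such that
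$$
\int_J\sin^2(kx+\vartheta)\,d\mu(x)\leq CX^{-2},
$$
where $C$ depends only on $\mu$ and $L_1$.
\end{lemma}

\noindent{\bf Proof.}
A resonant interval longer than $X$ contains at least $X/(2L_1)$ disjoint open intervals of length $L_1$. On one of them, $J$, the sum of the two integrals in (\ref{res}) is at most $2L_1X^{-2}$. On $J$ the function $\theta$ differs from its tangent line at the center of $J$ by at most $C/X$. $\Box$

\medskip
This lemma also justifies the remark on (UZ) in the introduction. If $\ell(\sigma)=\infty$ for a u.d. set $\La$, let $L_1\to\infty$ and let $X$ grow fast enough. A subsequence of translates of $\La$ converges weakly to a subset, possibly empty, of the zeros of some $\sin(kx+\vartheta)$. Conversely, every progression lies in such a zero set with $k\geq1$. If it contains a weak limit of translates of $\La$, then there are $k$-resonant intervals of any length.

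\medskip
We turn to the corollary.

(i) Write $\delta_p:=\dist(pb/a,\Z)$. Choose $L_1$ so that every open interval of this length contains a gap of each kind, with its endpoints. Suppose that $\ell(\sigma)>X$, where $X$ is large. By Lemma \ref{l4}, for some $k\in[1,\sigma]$ both $ka$ and $kb$ lie within $C/X$ of $\pi\Z$. Hence $\delta_p\leq C/X$ for an integer $p$ with $1\leq p\leq\sigma a/\pi+1$. Thus
$$
\ell(\sigma)\leq C\max\{1/\delta_p: 1\leq p\leq\sigma a/\pi+1\}.
$$

In the other direction, let $k:=\pi p/a\geq2$, and let $q$ be an integer nearest to $pb/a$. Put $\theta'=k$ on the gaps of length $a$. On each gap of length $b$ put $\theta'=k+(\pi q-kb)u$, where $u$ is a translate of a fixed smooth function with integral one, supported inside the gap. If $\theta$ vanishes at one point of $\La$, then $\sin\theta=0$ on $\La$, and $|\theta'-k|+|\theta''|\leq C\delta_p$. For small $\delta_p$ this shows that
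$$
\ell(\pi p/a+1)\geq c/\delta_p.
$$
For the other $\delta_p$ this is clear, since $\ell\geq c$. The two estimates give the formula for $T_0$.

(ii) Take $L_1=2L$, so that $\mu(J)\geq\gamma$ in Lemma \ref{l4}. Fix $\epsilon>0$ and put $r:=e^{-\epsilon\sigma^\alpha}$. The part of $J$ where $|\sin(kx+\vartheta)|\leq r$ is covered by $C\sigma$ intervals of length $r$. By assumption each of them has measure $o(1/\sigma)$. So for large $\sigma$ the integral in Lemma \ref{l4} is at least $\gamma r^2/2$, whence $\ell(\sigma)\leq Ce^{\epsilon\sigma^\alpha}$. Since $\epsilon$ is arbitrary, $T_0=0$. $\Box$

\end{document}
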